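# A Short Proof of the Eisenbud–Huneke–Ulrich Bounds for Ideals of Minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisenbud, Huneke and Ulrich bounded the height of an ideal of minors in terms of the rank of the matrix, the analytic spread of its cokernel, and embedding codimensions of the ring. We give a short proof of their main theorem in full generality. One application of Krull's height theorem in the Rees algebra replaces their construction of row ideals of small height over an auxiliary ring.

## Introduction

Let $\varphi$ be an $n\times m$ matrix of rank $r$ over a Noetherian local ring $R$. Let $I_i=I_i(\varphi)$ be the ideal of its $i\times i$ minors, where $i\le r$ and $I_i\ne R$. Eagon and Northcott [EN] showed that $\operatorname{ht} I_i\le (n-i+1)(m-i+1)$, and Bruns [B] lowered this bound by $(n-r)(m-r)$.

More is true over a regular ring, as Faltings [F] found for $i=r$. Eisenbud, Huneke and Ulrich treated minors of every size:

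**Theorem A** ([EHU2]). *Suppose that $R$ is regular, and put $N=\max\{m,n\}$.*

1. $\operatorname{ht} I_i\le (r-i)(N-i+1)+N$.
2. *If $\operatorname{Coker}\varphi$ is not the direct sum of a free module and a torsion module, then* $\operatorname{ht} I_i\le (r-i)(N-i+1)+n$.
3. $\operatorname{ht}(I_i/I_{i+1})\le \max\{m-i+1,n\}+r-i$.

These bounds come from one theorem, [EHU2, Theorem 3.1], which allows $R$ to be singular and $\varphi$ to be reduced modulo an ideal. We reprove both parts of it as Theorem 3.1 below, and recover Theorem A in Corollary 3.2.

Write $e=n-r$ for the rank of $M=\operatorname{Coker}\varphi$ and $\ell$ for its analytic spread. The original proof makes rows of the matrix *vanish* in codimension at most $\ell-e$. This cannot always be done over $R$, so [EHU2, Theorem 2.2] builds a flat extension of $R$ from a generic matrix, an $\ell$-fold tensor power of the Rees algebra, and generic regular sequences. The extension need not be regular even when $R$ is. One must therefore control its singularities, and extend Serre's height inequality to local homomorphisms by means of Cohen factorizations.

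Our observation is that the rows need not vanish. Deleting a row preserves the rank as soon as that row is *redundant*, and redundancy can be achieved over $R$ itself:

**Theorem B.** *Suppose that $R$ is regular with infinite residue field. After invertible row operations, each of the last $\ell$ rows of $\varphi$ lies in the span of the first $n-\ell$ rows at every point of a closed subset of $\operatorname{Spec}R$ of codimension at most $\ell-e$. The subset may depend on the row.*

The general form is Theorem 2.1. Once it is known, Serre's inequality is needed only in $R$, and a descending induction on the size of the minors finishes the proof.

Several ideas are borrowed. From [EHU2], and its precursor [EHU1, Theorem 3.4], we keep the plan of adding rows one at a time, localizing where the degeneracy locus last shrinks, and applying Serre's inequality. The height estimate in Theorem 2.1 is essentially the theorem of McAdam [Mc, 4.1] and Rees [R, 2.5] (see also [EHU3, Theorem 1.2]), applied to a minimal reduction of $M$. We prove it directly. What we add is the use of lying over to turn this estimate into the redundancy of a row, and the fact that redundancy suffices. No result of [EHU1], [EHU2] or [EHU3] is assumed.

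## 1. Basic Facts

Rings are Noetherian. The *rank* of a matrix $\varphi$ is the largest $j$ with $I_j(\varphi)\neq0$. For a prime $P$, write $\varphi(P)$ for the image of $\varphi$ over the residue field $k(P)$. Thus $P\supset I_i(\varphi)$ exactly when $\operatorname{rank}\varphi(P)<i$. Over a local ring $(R,\mathfrak m,k)$ we write $\mu$ for the minimal number of generators, and $\operatorname{ecodim}R=\mu(\mathfrak m)-\dim R$.

We use three classical theorems.

**Theorem 1.1** (Bruns [B, Corollary 1]). *Let $\chi$ be a $p\times q$ matrix of rank at most $u$, where $1\le i\le u\le\min\{p,q\}$. If $I_i(\chi)$ is a proper ideal, then*
$$\operatorname{ht}I_i(\chi)\le (u-i+1)(p+q-u-i+1).$$

The right side equals $(p-i+1)(q-i+1)-(p-u)(q-u)$. It increases with $u$, which is why an upper bound for the rank suffices. The case $u=\min\{p,q\}$ is the Eagon–Northcott bound.

**Theorem 1.2** (Serre [S, Chapter V, Theorem 3]). *If $R$ is local and $Y,Y'$ are nonempty closed subsets of $\operatorname{Spec}R$, then*
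$$\dim (Y\cap Y')\ge\dim Y+\dim Y'-\dim R-\operatorname{ecodim}R.$$

Serre states this for regular rings. The general case follows on writing $\widehat R$ as a quotient of a regular local ring of dimension $\mu(\mathfrak m)$.

**Theorem 1.3** (Dimension formula [Ma, Theorem 15.6]). *Let $A$ be a universally catenary domain and $B\supset A$ a domain finitely generated over $A$. If $\mathfrak q$ is a prime of $B$ and $\mathfrak p=\mathfrak q\cap A$, then*
$$\operatorname{ht}\mathfrak q+\operatorname{trdeg}_{k(\mathfrak p)}k(\mathfrak q)=\operatorname{ht}\mathfrak p+\operatorname{trdeg}_AB.$$

Now let $(R,\mathfrak m,k)$ be local with total quotient ring $K$, and let $M$ be the cokernel of $\varphi\colon R^m\to R^n$. Suppose that $M$ *has rank* $e$, meaning that $M\otimes K\cong K^e$. Then $\varphi$ has rank $r=n-e$, over $R$ and over every $R_P$.

The *Rees algebra* $\mathcal R$ of $M$ is $\operatorname{Sym}(M)$ modulo its $R$-torsion, and $M$ is of *linear type* if this torsion is zero. We have $\mathcal R\otimes K\cong K[X_1,\dots,X_e]$. The standard basis of $R^n$ gives generators $T_1,\dots,T_n$ of $\mathcal R$ of degree one, and
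$$(T_1,\dots,T_n)\cdot\varphi=0\quad\text{in }\mathcal R. \tag{$*$}$$
The *analytic spread* is $\ell=\ell(M)=\dim \mathcal R\otimes k$. Clearly $\ell\le\mu(M)$.

Put $b=n-\ell$. We call $\varphi$ *adapted* if $\mathcal R$ is a finite module over $R[T_{b+1},\dots,T_n]$. When $k$ is infinite, this can be arranged by invertible row operations, which do not change the ideals $I_j(\varphi)$. Indeed, choose $\ell$ linear forms giving a Noether normalization of $\mathcal R\otimes k$, lift them to the last $\ell$ members of a basis of $R^n$, and apply Nakayama's lemma in each degree.

**Remark 1.4.** As usual, one makes $k$ infinite by passing to $R'=R[X]_{\mathfrak mR[X]}$. This extension is faithfully flat with regular fibers. It preserves ranks, heights, equidimensionality and universal catenarity. If $P'$ lies over $P$, then $\operatorname{ecodim}R'_{P'}=\operatorname{ecodim}R_P$ and $\operatorname{depth}R'_{P'}\ge\operatorname{depth}R_P$.

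For a finitely generated module $E$, the associated primes of $E\otimes R'$ are the $PR'$ with $P\in\operatorname{Ass}E$. Hence torsion commutes with the extension. It follows that analytic spread and linear type are preserved. Whether $E$ is the direct sum of a free module and a torsion module is also unaffected, since this means that $E$ modulo torsion is free. The same statements apply to $R/I\to R'/IR'$.

Thus we may always assume that $\varphi$ is adapted. Tensoring the finite extension $R[T_{b+1},\dots,T_n]\subset\mathcal R$ with $K$ then shows that $e\le\ell$, that is, $b\le r$.

## 2. Making Rows Redundant in Small Codimension

We keep the notation $R,\varphi,M,\mathcal R,e,\ell,b$ of Section 1.

**Theorem 2.1.** *Suppose that $R$ is equidimensional and universally catenary and that $\varphi$ is adapted. For each $t$ with $b<t\le n$ there is a prime $W$ of $R$ such that*

1. $\dim R/W\ge\dim R-(\ell-e)$;
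2. *for every prime $P\supset W$, row $t$ of $\varphi(P)$ is a linear combination of the first $b$ rows.*

*Proof.* Let $J\subset\mathcal R$ be generated by the $\ell-1$ elements $T_j$ with $j>b$ and $j\ne t$. If $T_t$ were in $\sqrt J$, then $(\mathcal R/J)\otimes k$ would have dimension zero. This is impossible, since the graded ring $\mathcal R\otimes k$ has dimension $\ell$. So $J$ has a minimal prime $\mathfrak q$ with $T_t\notin\mathfrak q$. It is homogeneous, and $\operatorname{ht}\mathfrak q\le\ell-1$ by Krull's theorem.

Put $W=\mathfrak q\cap R$. The graded domain $\mathcal R/\mathfrak q$ is finite over its subring $(R/W)[T_t]$. This subring is a polynomial ring, because $T_t$ is a nonzero element of degree one.

(1) Choose a minimal prime $\mathfrak q_0\subset\mathfrak q$ of $\mathcal R$. As $\mathcal R$ is torsion free, $\mathfrak q_0$ comes from a minimal prime of $K[X_1,\dots,X_e]$. Hence $\mathfrak p_0=\mathfrak q_0\cap R$ is a minimal prime of $R$, and $\mathcal R/\mathfrak q_0$ has transcendence degree $e$ over $R/\mathfrak p_0$. The hypotheses on $R$ and Theorem 1.3 give
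$$\dim R-\dim R/W=\operatorname{ht}(W/\mathfrak p_0)=\operatorname{ht}(\mathfrak q/\mathfrak q_0)+1-e\le\ell-e.$$

(2) Some prime of $\mathcal R/\mathfrak q$ lies over the prime $(P/W)[T_t]$ of $(R/W)[T_t]$. Its residue field is an extension of $k(P)$ in which $T_t\neq0$, while $T_j=0$ for all other $j>b$. Over this field, $(*)$ expresses row $t$ of $\varphi(P)$ in terms of the first $b$ rows. Such an expression then exists over $k(P)$ as well. ∎

One cannot ask that the row vanish.

**Example 2.2.** Let $R=k[[z^2,z^3]]$ and $M=\mathfrak m$, so that $\ell=e=1$. The generators $z^3,z^2$ give the adapted presentation
$$\varphi=\begin{pmatrix}z^2&z^3\\-z^3&-z^4\end{pmatrix}.$$
The second row is a multiple of the first at both points of $\operatorname{Spec}R$. But no presentation of $M$ has a row vanishing in codimension $\ell-e=0$, since $M$ has no nonzero free summand.

The next result is not needed for the main inequality, Theorem 3.1(1). For $I=0$ it is [SUV, 4.1], and in [EHU2] the general case is reduced to that one. The standard splitting argument proves it directly.

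**Proposition 2.3.** *Let bars denote reduction modulo a proper ideal $I$ of $R$. Suppose that*

- (a) *$\bar M$ is not the direct sum of a free $\bar R$-module and a torsion $\bar R$-module;*
- (b) *$\bar M_P$ is free over $\bar R_P$ for every prime $P\supset I$ with $\operatorname{depth}\bar R_P\le1$;*
- (c) *$M_Q$ is of linear type for every $Q\in\operatorname{Ass}(R/I)$.*

*Then $n-\ell<\operatorname{rank}\bar\varphi$.*

*Proof.* By Remark 1.4 we may assume that $\varphi$ is adapted. Suppose that $\ell\le n-\operatorname{rank}\bar\varphi$, and let $f\colon\bar R^{\ell}\to\bar M$ be given by the last $\ell$ generators.

Let $P$ be as in (b). By (c), the image in $\operatorname{Sym}_{\bar R_P}(\bar M_P)$ of the $R$-torsion of $\operatorname{Sym}(M)$ vanishes at every associated prime of $\bar R_P$. This image lies in a free $\bar R_P$-module, so it is zero. Hence $\mathcal R\otimes k(P)$ is the polynomial ring $\operatorname{Sym}(M\otimes k(P))$.

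This polynomial ring is finite over the subalgebra generated by the linear forms $T_{b+1},\dots,T_n$, so these forms span $M\otimes k(P)$. Thus $f_P$ is surjective. Its target is free of rank $n-\operatorname{rank}\varphi(P)\ge\ell$, so $f_P$ is bijective.

It follows that $f$ is injective, and that $C=\operatorname{Coker}f$ is supported only at primes where $\bar R$ has depth at least two. Therefore $C$ is torsion and $\operatorname{Ext}^1_{\bar R}(C,\bar R)=0$. So $\bar M\cong\bar R^\ell\oplus C$, contrary to (a). ∎

## 3. Bounding the Heights of Ideals of Minors

**Theorem 3.1.** *Let $R$ be an equidimensional, universally catenary Noetherian local ring. Let $\varphi$ be an $n\times m$ matrix over $R$ of rank $r$ whose cokernel $M$ has a rank, and let bars denote reduction modulo an ideal $I$. Suppose that*
$$1\le i\le\bar r\le r,\qquad \operatorname{rank}\bar\varphi\le\bar r,\qquad I_i(\bar\varphi)\ne\bar R.$$
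*Put $\ell=\ell(M)$, $\delta=r-\bar r$, $c=\operatorname{ecodim}R$, and*
$$\epsilon=\max\{\operatorname{ecodim}R_P\mid P\not\supset I_i(\varphi)\},\qquad N=\max\{m,n+\epsilon\}.$$
*Define*
$$
\begin{aligned}
\alpha&=(\min\{n-\ell,\bar r\}-i+1)\,(m-i+1+\max\{0,n-\ell-\bar r\}),\\
\beta&=(\bar r-i)(N-i+\delta+1)+\ell+\delta+c,\\
\gamma&=(\bar r-i)(N-i+\delta+1)+\max\{m-i+1,\ell+c\}+\delta.
\end{aligned}
$$
*Then:*

1. $\operatorname{ht}I_i(\bar\varphi)\le\max\{\alpha,\beta\}\le\gamma$.
2. *If conditions* (a), (b), (c) *of Proposition 2.3 hold, then* $\operatorname{ht}I_i(\bar\varphi)\le\beta$.

The case $\bar r=\operatorname{rank}\bar\varphi$ is exactly [EHU2, Theorem 3.1]. Allowing $\bar r$ to be an upper bound for the rank lets us enlarge $I$ without changing $\alpha$, $\beta$ or $\gamma$.

*Proof.* Write $e=n-r$ and $b=n-\ell$. Clearly $\beta\le\gamma$. Since $b\le r$, also
$$\alpha\le(\bar r-i+1)(m-i+1+\delta)\le\gamma.$$

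We prove the first inequality of (1), for all rings at once, by induction on $\bar r-i$. By Remark 1.4 we may assume that $\varphi$ is adapted. We may also assume that $I$ is prime. Indeed, if $I'\supset I$ is a prime with $\dim R/I'=\dim R/I$, then
$$\operatorname{ht}I_i(\bar\varphi)\le\dim R/I'-\dim R/(I'+I_i(\varphi)),$$
and the right side is the height of the image of $I_i(\varphi)$ in the catenary local domain $R/I'$.

Let $\varphi_j$ consist of the first $j$ rows of $\varphi$, and put
$$Z_j=\{P\in V(I)\mid \operatorname{rank}\varphi_j(P)<i\}.$$
These closed sets form a chain $Z_b\supset Z_{b+1}\supset\dots\supset Z_n=V(I+I_i(\varphi))$.

*Case 1: $Z_b=Z_n$.* Here $I_i(\bar\varphi)$ and $I_i(\bar\varphi_b)$ have the same height. If $b<i$, this height is $0\le\beta$. Otherwise it is at most $\alpha$, by Theorem 1.1 with $u=\min\{b,\bar r\}$.

*Case 2: $Z_{t-1}\ne Z_t=Z_n$ for some $t>b$.* Take the prime $W$ that Theorem 2.1 provides for row $t$. On $V(W)$ the matrices $\varphi_{t-1}$ and $\varphi_t$ have the same rank at every point, so $Z_{t-1}\cap V(W)\subset Z_t=Z_n$. Theorem 1.2 gives
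$$\dim Z_n\ge\dim Z_{t-1}-(\ell-e)-c. \tag{i}$$

It remains to bound $\dim Z_{t-1}$ from below. Choose $P\in Z_{t-1}\setminus Z_n$, and put
$$s=\operatorname{rank}\varphi(P),\qquad L=N-i+\delta.$$
Then $i\le s\le\bar r$. We claim that there is a prime $Q$ with
$$I+I_{s+1}(\varphi)\subset Q\subset P,\qquad \operatorname{ht}(Q/I)\le(\bar r-s)L. \tag{ii}$$

If $s=\bar r$, as it must be at the start of the induction, take $Q=I$. If $s<\bar r$, apply the induction hypothesis to the same matrix $\varphi$ over $R_P$, with the ideal $I_P$ and with $s+1$ in place of $i$. The ring $R_P$ is again equidimensional and universally catenary, and $\ell(M_P)\le\mu(M_P)=n-s$. Since $P\not\supset I_i(\varphi)$, the ring $R_P$ and all its localizations at primes have embedding codimension at most $\epsilon$. So the bound $\gamma$ gives
$$
\begin{aligned}
\operatorname{ht}I_{s+1}(\bar\varphi)_P&\le(\bar r-s-1)(N-s+\delta)+\max\{m-s,\,n-s+\epsilon\}+\delta\\
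&=(\bar r-s)(N-s+\delta)\le(\bar r-s)L.
\end{aligned}
$$
This proves (ii).

Over the local domain $D=(R/Q)_P$, the matrix $\varphi$ has an invertible $s\times s$ minor and no nonzero larger minor. Hence all its columns are combinations of $s$ of them. So $I_i(\varphi_{t-1})D$ is the ideal of $i\times i$ minors of a matrix with $s$ columns and at most $n-1$ rows. This ideal is proper, because $P\in Z_{t-1}$. By the Eagon–Northcott bound there is a prime $Q'\in Z_{t-1}$ containing $Q$ with
$$\operatorname{ht}(Q'/Q)\le(n-i)(s-i+1)\le(s-i)L+n-i.$$
(If $t-1<i$, take $Q'=Q$.) Since $\bar R$ is a catenary local domain, adding this to (ii) yields
$$\dim\bar R-\dim Z_{t-1}\le(\bar r-i)L+n-i. \tag{iii}$$

Finally, $n-i-e=(\bar r-i)+\delta$. So (i) and (iii) give
$$\operatorname{ht}I_i(\bar\varphi)=\dim\bar R-\dim Z_n\le(\bar r-i)L+n-i+\ell-e+c=\beta.$$
This proves (1).

In (2), Proposition 2.3 gives $b<\bar r$. Then
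$$\alpha=(b-i+1)(m-i+1)\le(\bar r-i)(m-i+1)\le\beta, \tag{iv}$$
and (1) applies. ∎

Since $\ell\le n$, the following corollary contains Theorem A.

**Corollary 3.2.** *Let $\varphi$ be an $n\times m$ matrix of rank $r$ over a regular local ring $R$, with cokernel $M$. Put $\ell=\ell(M)$ and $N=\max\{m,n\}$, and suppose that $i\le r$ and $I_i(\varphi)\ne R$.*

1. $\operatorname{ht}I_i(\varphi)\le(r-i)(N-i+1)+\max\{m-i+1,\ell\}$.
2. *If $M$ is not the direct sum of a free module and a torsion module, then* $\operatorname{ht}I_i(\varphi)\le(r-i)(N-i+1)+\ell$.
3. $\operatorname{ht}\bigl(I_i(\varphi)/I_{i+1}(\varphi)\bigr)\le\max\{m-i+1,\ell\}+r-i$.

*Proof.* Here $c=\epsilon=0$. Part (1) is Theorem 3.1(1) with $I=0$ and $\bar r=r$. Part (3) is the same statement with $I=I_{i+1}(\varphi)$ and $\bar r=i$.

For (2), let $M'$ be $M$ modulo torsion. It has the same rank and the same Rees algebra as $M$. It is not free, but it is free at primes of height at most one. Proposition 2.3, applied to $M'$ with $I=0$, gives $\ell>\operatorname{rank}M'=n-r$. Thus (iv) holds with $\bar r=r$, and Theorem 3.1(1) gives the bound $\beta$. ∎

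## References

[B] W. Bruns, *The Eisenbud–Evans generalized principal ideal theorem and determinantal ideals*, Proc. Amer. Math. Soc. **83** (1981), 19–24.

[EN] J. A. Eagon and D. G. Northcott, *Ideals defined by matrices and a certain complex associated with them*, Proc. Roy. Soc. London Ser. A **269** (1962), 188–204.

[EHU1] D. Eisenbud, C. Huneke and B. Ulrich, *A simple proof of some generalized principal ideal theorems*, Proc. Amer. Math. Soc. **129** (2001), 2535–2540; arXiv:math/0209186.

[EHU2] D. Eisenbud, C. Huneke and B. Ulrich, *Heights of ideals of minors*, Amer. J. Math. **126** (2004), 417–438. Result numbers refer to arXiv:math/0209184.

[EHU3] D. Eisenbud, C. Huneke and B. Ulrich, *Order ideals and a generalized Krull height theorem*, arXiv:math/0205275.

[F] G. Faltings, *Ein Kriterium für vollständige Durchschnitte*, Invent. Math. **62** (1981), 393–401.

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge Univ. Press, 1986.

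[Mc] S. McAdam, *Asymptotic Prime Divisors*, Lecture Notes in Math. 1023, Springer, 1983.

[R] D. Rees, *Reduction of modules*, Math. Proc. Cambridge Philos. Soc. **101** (1987), 431–449.

[S] J.-P. Serre, *Algèbre locale, multiplicités*, Lecture Notes in Math. 11, Springer, 1965.

[SUV] A. Simis, B. Ulrich and W. V. Vasconcelos, *Rees algebras of modules*, Proc. London Math. Soc. **87** (2003), 610–646.
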